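\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{method}{The equal speed method}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\BT{\operatorname{BT}}
\newcommand\one{\mathbf 1}

\begin{document}

\title{Two-balanced words exist for all letter frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite word is $C$-balanced if the numbers of occurrences of a letter in
two factors of equal length never differ by more than $C$. On three or more
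letters, $C=1$ is possible only for exceptional letter frequencies, while
$C=3$ is always possible by Tijdeman's chairman assignment theorem. We prove
that $C=2$ is always possible, for any number of letters. This was known for at
most four letters, and it determines the balancedness threshold of
Dvo\v r\'akov\'a and Pelantov\'a for every alphabet.

The words come from an explicit modification of Hamilton's apportionment method
that stays within quota and has no Alabama paradox. The result extends to
countable alphabets, and to schedules in which $k$ different letters are chosen
at each step.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

A resource that cannot be divided is often shared by taking turns. States take
turns in providing the chairman of a union \cite{Tij80}, servers in receiving
jobs \cite{AGH}, and products in entering an assembly line
\cite{Milt,Kubiak}. Each participant is entitled to a given fraction of the
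turns, and these should be spread out as evenly as possible.

Call the participants $1,\dots,m$ \emph{letters}, so that the turns form an
infinite word $\omega_1\omega_2\cdots$. A \emph{factor} is a finite block $v$
of consecutive letters. Its length is $|v|$, and $|v|_i$ is the number of times
that $i$ occurs in it. The letter $i$ has \emph{frequency} $p_i$ if
$|\omega_1\cdots\omega_n|_i/n\to p_i$, and it is \emph{$C$-balanced} if
\[
 \bigl||v|_i-|v'|_i\bigr|\le C
 \qquad\text{for all factors $v,v'$ with $|v|=|v'|$.}
\]
The word is $C$-balanced if all its letters are.

For two letters there are $1$-balanced words with any frequencies, the
mechanical words of Morse and Hedlund \cite{MH}. For $m\ge3$ this fails badly.
By results of Graham \cite{Graham} and Hubert \cite{Hubert}, the frequencies of
a $1$-balanced word are then linearly dependent over $\bbQ$. (Fraenkel's
conjecture, of which a proof appears in the recent preprint \cite{TZ}, implies
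that if they are distinct, then they are proportional to
$1,2,4,\dots,2^{m-1}$.) Dvo\v r\'akov\'a and Pelantov\'a \cite{DP} therefore
defined the \emph{balancedness threshold} $\BT(m)$ as the least $C$ such that
every positive probability vector $(p_1,\dots,p_m)$ is the frequency vector of
a $C$-balanced word. They proved $\BT(m)\le\ceil{\log_2m}$, which gives
$\BT(3)=\BT(4)=2$ (see also \cite{DMP}), and they left open whether
$\BT(m)\ge3$ for some $m$.

For large $m$ a better bound follows from the solution of the chairman
assignment problem. Tijdeman \cite{Tij73,Tij80} and Meijer \cite{Meijer} showed
that there is always a word with
\begin{equation}\label{tijdeman}
 \bigl||\omega_1\cdots\omega_n|_i-np_i\bigr|\le 1-\frac1{2m-2}
 \qquad\text{for all $i$ and $n$.}
\end{equation}
Two factors have four endpoints, so by the triangle inequality such a word is
$3$-balanced; cf.\ \cite[Section 2.1]{BCCSY} and \cite{Kubiak}. Hence
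$\BT(m)\in\{2,3\}$ for $m\ge5$, and the remaining question is this.
\emph{Is every probability vector the frequency vector of a $2$-balanced
word?}

The standard constructions do not decide it. For the triangle inequality to
give $2$, one would need $3/4$ on the right-hand side of \eqref{tijdeman}. For
linearly independent frequencies, however, no bound below $1-1/m$ is possible
\cite{Schneider}, so this approach ends at four letters. Hypercubic billiard
words with linearly independent frequencies fail to be $2$-balanced already
for $m\ge4$; see \cite{AVbill} and the account in \cite{DP}.

We shall see that the answer is nevertheless yes. Regard the letters as states,
and the first $n$ turns as $n$ seats in a parliament. \emph{Hamilton's method}
gives state $i$ either $\floor{np_i}$ or $\ceil{np_i}$ seats, rounding up those
with the largest fractional parts. It does not define a word, since a state can
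lose a seat when $n$ grows. This is the \emph{Alabama paradox} \cite{BY}.

Janson and Linusson \cite{JL} computed how often the paradox occurs. They let
the states run around a circular track with speeds $p_i$, and count laps at a
moving flag, which is placed so that the total is correct. A state can lose a
seat only when it is overtaken by at least two other runners in one unit of
time. For linearly independent $p_i$, all states but the two largest do lose
seats with positive frequency.

We draw two conclusions from this picture. First, Hamilton's method has the
balance that we want. Cut the track at the flag. The $m$ rounding errors then
lie in a common interval of length $1$, at any given time. Let $z_i$ be the
difference between the net gains of state $i$ in two periods of equal length.
It is a signed sum of four rounding errors, so $z_i-z_j<4$ for all $i,j$ (if
there are no ties). The $z_i$ are integers with sum $0$. Thus $z_i\ge3$ would
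force $z_j\le-1$ for some $j$, which is impossible.

Secondly, the only obstacle is overtaking. We therefore change the way in which
positions are measured, so that all runners get the same speed. Hamilton's
method minimizes the sum of the squared rounding errors, and the change amounts
to adding further squares to this sum. The point is that they can be chosen so
that the argument for balance survives.

This works in greater generality. A \emph{schedule} is a sequence
$A_1,A_2,\dots$ of subsets of $\{1,\dots,m\}$, and it is a \emph{$k$-schedule}
if all $|A_n|=k$. (Think of $m$ tasks that share $k$ processors.) Frequencies
and balance are defined as above, where $i$ occurs at time $n$ if $i\in A_n$.
Words are the case $k=1$. Throughout the paper, tail sums of a vector
$x\in\bbR^m$ are denoted by the corresponding capital letter:
\[
 X_l:=x_{l+1}+\dots+x_m,\qquad 0\le l\le m.
\]
Thus $X_0$ is the sum of all coordinates, $X_m=0$ and $x_l=X_{l-1}-X_l$.

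\begin{method}
Let $1>p_1\ge\dots\ge p_m>0$, and suppose that $k:=p_1+\dots+p_m$ is an
integer. Let $\rho_l$ be the number in $(0,1]$ that is congruent to $P_l$
modulo $1$, and put
\begin{equation}\label{Q}
 w_l:=\frac{p_l-p_{l+1}}{\rho_l}\quad(1\le l<m),
 \qquad
 Q(x):=\sum_{i=1}^m x_i^2+\sum_{l=1}^{m-1}w_lX_l^2 .
\end{equation}
For $n\ge0$, let $s(n)$ be the vector $s\in\bbZ^m$ with sum $kn$ that minimizes
$Q(s-np)$. If there are several, take the lexicographically largest.
\end{method}

Since $w_l\ge0$, the form $Q$ is positive definite and $s(n)$ is well defined,
with $s(0)=0$. If $k=1$, then simply $\rho_l=p_{l+1}+\dots+p_m$ for $l<m$.
Figure~\ref{F:ex} compares the method with Hamilton's in a small case.

\begin{figure}[ht]
\begin{tabular}{|l|c|ccccccccc|}
\hline
& $n$ &1&2&3&4&5&6&7&8&9\\
\hline
Hamilton & state 1 &1&1&2&2&3&3&4&4&5\\
         & state 2 &0&1&1&1&2&2&2&3&3\\
         & state 3 &0&0&0&\textbf1&\textbf0&1&1&1&1\\
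\hline
equal speed & state 1 &1&1&2&2&3&3&4&4&5\\
         & state 2 &0&1&1&2&2&2&2&3&3\\
         & state 3 &0&0&0&0&0&1&1&1&1\\
\hline
& $\omega_n$ &1&2&1&2&1&3&1&2&1\\
\hline
\end{tabular}
\caption{One period for $p=(\frac59,\frac39,\frac19)$, where $w_1=\frac12$ and
$w_2=2$. The Alabama paradox is shown in boldface. The equal speed method uses
the rule for ties at $n=4$ and $n=5$.}
\label{F:ex}
\end{figure}

\begin{theorem}\label{T:main}
Let $1>p_1\ge\dots\ge p_m>0$ have an integer sum $k$, and let $s(n)$ be given
by the equal speed method.
\begin{enumerate}
\item[(i)] $\floor{np_i}\le s_i(n)\le\ceil{np_i}$ for all $i$ and $n$.
\item[(ii)] For every $n\ge1$, the vector $s(n)-s(n-1)$ is the indicator vector
of a set $A_n$ with $k$ elements.
\item[(iii)] The schedule $A_1,A_2,\dots$ is $2$-balanced.
\end{enumerate}
In particular, every probability vector is the frequency vector of a
$2$-balanced word.
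\end{theorem}

No arithmetic condition on the $p_i$ is needed. Property (i) is called
\emph{staying within quota}. The existence of $k$-schedules within quota is the
theorem on proportionate fairness of Baruah, Cohen, Plaxton and Varvel
\cite{BCPV}. Such schedules are automatically $3$-balanced, and the new
assertion is that (iii) can be achieved. The constant $2$ is best possible for
every $k$ and every $m\ge3$ with $m>k$, see Section~\ref{S:indep}.

\begin{remark}
Some ingredients are known from other contexts. Least squares rounding of $np$,
and its failure to be monotone, appear in production scheduling in
\cite{Milt}. Chevallier \cite{Chev} used Euclidean distances to construct words
on three letters. The form $Q$ is a laminar convex function in the sense of
discrete convex analysis \cite{Murota}, where nested minimizers are a familiar
phenomenon, and the relation of such forms to tree metrics is studied in
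\cite{HM}. Our proof uses none of this theory. What we add is the choice
\eqref{Q}, which gives (i), (ii) and (iii) at the same time.
\end{remark}

Sections \ref{S:further} and \ref{S:indep} contain consequences and
complements. Theorem~\ref{T:main} is proved in Section~\ref{S:pf}, and the
other results in Sections \ref{S:pfC} and \ref{S:pfindep}.

\section{Further results}\label{S:further}

We begin with the answer to the question in \cite{DP}.

\begin{corollary}\label{C:BT}
$\BT(m)=2$ for every $m\ge3$.
\end{corollary}

For words, the minimization can be replaced by a greedy rule, which uses $O(m)$
arithmetic operations per letter.

\begin{corollary}\label{C:greedy}
Let $k=1$ and $s=s(n-1)$. The letter $\omega_n$ of the word in
Theorem~\ref{T:main} is the smallest $i$ that minimizes
\begin{equation}\label{greedy}
 s_i+\frac12+\sum_{l=1}^{i-1}\frac{p_l-p_{l+1}}{p_{l+1}+\dots+p_m}
 \Bigl(s_{l+1}+\dots+s_m+\frac12\Bigr).
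\end{equation}
\end{corollary}

In applications the frequencies are usually rational. We then obtain the
shortest period that is possible for any schedule.

\begin{corollary}\label{C:rational}
If $p_1,\dots,p_m$ are rational with least common denominator $q$, then the
schedule in Theorem~\ref{T:main} has period $q$.
\end{corollary}

Our words are a little more than $2$-balanced, in that the two factors need not
have quite the same length.

\begin{corollary}\label{C:plus}
Let $k=1$, and let $v,v'$ be factors of the word in Theorem~\ref{T:main} with
$|v|\le|v'|+1$. Then $|v|_i\le|v'|_i+2$ for every $i$. Consequently, if
$\tau_1<\tau_2<\cdots$ are the positions of a letter, then
\begin{equation}\label{gaps}
 \tau_{a+r}-\tau_a\le\tau_{b+r+1}-\tau_b\qquad\text{for all $a,b,r\ge1$.}
\end{equation}
\end{corollary}

Thus the longest wait for $r$ further turns is never longer than the shortest
wait for $r+1$. The extra room allows us to treat any one group of letters in
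the best possible way.

\begin{corollary}\label{C:group}
Let $p$ be a positive probability vector and $J\subseteq\{1,\dots,m\}$. There
is a $2$-balanced word with frequencies $p$ such that the total numbers of
letters from $J$ in two factors of equal length differ by at most $1$.
\end{corollary}

Finally, the sum of the frequencies need not be an integer, and the alphabet of
a word need not be finite.

\begin{corollary}\label{C:general}
\textup{(i)} For any $p_1,\dots,p_m\in[0,1]$, with sum $\kappa$, there is a
$2$-balanced schedule within quota such that
$|A_n|\in\{\floor\kappa,\ceil\kappa\}$ for all $n$.

\textup{(ii)} For any infinite sequence of positive numbers $p_1,p_2,\dots$
with sum $1$, there is a $2$-balanced word on the alphabet $\{1,2,\dots\}$ with
these frequencies.
\end{corollary}

\section{Linearly independent frequencies}\label{S:indep}

In this section $p_1,\dots,p_m$ are as in Theorem~\ref{T:main} and are, in
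addition, linearly independent over $\bbQ$. This holds for almost every $p$
with sum $k$. As in \cite{JL}, Weyl's equidistribution theorem then applies.
We use it to show that the construction is optimal in several respects.

The \emph{deviation} of letter $i$ at time $n$ in a schedule is
$\#\{1\le t\le n:i\in A_t\}-np_i$. We first record a version of Schneider's
lower bound \cite{Schneider}.

\begin{proposition}\label{P:lower}
The deviations $y_i(n)$ of any $k$-schedule satisfy
\begin{equation}\label{lower}
 \sum_{i=1}^m\sup_n y_i(n)\ge m-1,
 \qquad
 \sum_{i=1}^m\inf_n y_i(n)\le-(m-1).
\end{equation}
If $m\ge3$, then no $k$-schedule with frequencies $p$ is $1$-balanced.
\end{proposition}

The equal speed method attains both bounds in \eqref{lower}. It thus minimizes
the balance constant and the sum of the maximal deviations simultaneously. Let
$H:=\{x\in\bbR^m:X_0=0\}$.

\begin{theorem}\label{T:dev}
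Let $x(n):=s(n)-np$ be the deviation vectors of the equal speed method. They
are uniformly distributed in a convex polytope $D\subset H$ with $D=-D$. In
particular the method is unbiased, in the sense that
$N^{-1}\sum_{n=1}^Nx(n)\to0$. Moreover,
\begin{equation}\label{sumdev}
 \sum_{i=1}^m\sup_n|x_i(n)|=m-1 .
\end{equation}
\end{theorem}

For words we can also prescribe a separate balance constant for each letter,
and determine exactly which choices are possible.

\begin{theorem}\label{T:letterwise}
Let $k=1$ and $m\ge3$, and let $C_1,\dots,C_m$ be positive integers. There is a
word with frequencies $p$ in which each letter $i$ is $C_i$-balanced if and
only if at most one $C_i$ equals $1$.
\end{theorem}

The necessity of this condition is essentially known; compare the proof of
Rauzy's conjecture by Andrieu and Vivion \cite{AVRauzy}. The sufficiency is the
new part.

\section{Proof of Theorem \ref{T:main}}\label{S:pf}

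Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$, and let
$e_1,\dots,e_m$ be the standard basis of $\bbR^m$. Define, for $x\in\bbR^m$ and
$i\ne j$,
\[
 V_i(x):=B(x,e_i)=x_i+\sum_{l=1}^{i-1}w_lX_l,
 \qquad
 d_{ij}=d_{ji}:=Q(e_i-e_j).
\]
For $i<j$ we then have
\begin{equation}\label{Vd}
 V_i(x)-V_j(x)=x_i-x_j-\sum_{l=i}^{j-1}w_lX_l,
 \qquad
 d_{ij}=2+\sum_{l=i}^{j-1}w_l .
\end{equation}

If the states hold $s$ seats at time $t$, we regard $V_i(tp-s)$ as the position
of runner $i$, whose speed is thus $V_i(p)$. With all $w_l$ replaced by $0$,
these are the runners of \cite{JL}. With the weights \eqref{Q} and $k=1$, we
have $w_lP_l=p_l-p_{l+1}$, and hence
\begin{equation}\label{speed}
 V_1(p)=V_2(p)=\dots=V_m(p)=p_1\qquad(k=1).
\end{equation}
This explains the name of the method.

Write $x(n):=s(n)-np$, a vector with sum $0$. The first lemma replaces the fact
that all runners are within one lap of each other when the track is cut at the
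flag.

\begin{lemma}\label{L:flag}
For all $n$ and all $i<j$,
\begin{equation}\label{flag}
 -\tfrac12d_{ij}<V_i(x(n))-V_j(x(n))\le\tfrac12d_{ij}.
\end{equation}
Consequently, every vector of the form $y=x(n)-x(n')$ satisfies
\begin{equation}\label{flag2}
 |V_i(y)-V_j(y)|<d_{ij}\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
With $x=x(n)$,
\[
 Q\bigl(x\pm(e_i-e_j)\bigr)-Q(x)=d_{ij}\pm2\bigl(V_i(x)-V_j(x)\bigr).
\]
This is non-negative for both signs, since $s(n)$ is a minimizer. It is
positive for the plus sign, since $s(n)+e_i-e_j$ is lexicographically larger
than $s(n)$. This proves \eqref{flag}. Two numbers in a half-open interval of
length $d_{ij}$ differ by less than $d_{ij}$, which gives \eqref{flag2}.
\end{proof}

For Hamilton's method we compared a large coordinate with an arbitrary negative
one. Now $d_{ij}$ may be large, and the second coordinate has to be chosen so
that each term $w_l$ in $d_{ij}$ is matched by the corresponding term in
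$V_i-V_j$.

\begin{lemma}\label{L:path}
Let $t>0$ and let $y\in\bbR^m$ with $Y_0<t$. Suppose that $Y_{i-1}\ge t$ or
$Y_i\le-t$. Then there is $j\ne i$ such that $y_j<0$ and
\begin{equation}\label{path}
 V_i(y)-V_j(y)\ge y_i-y_j+t(d_{ij}-2).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Y_{i-1}\ge t$. Since $Y_0<t$, there is a largest $j$ with
$1\le j<i$ and $Y_{j-1}<t$. Then $Y_l\ge t$ for $j\le l<i$. Hence
$y_j=Y_{j-1}-Y_j<0$, and by \eqref{Vd},
\[
 V_i(y)-V_j(y)=y_i-y_j+\sum_{l=j}^{i-1}w_lY_l\ge y_i-y_j+t(d_{ij}-2).
\]

Suppose instead that $Y_i\le-t$. Since $Y_m=0$, there is a smallest $j>i$ with
$Y_j>-t$. Then $Y_l\le-t$ for $i\le l<j$. Again $y_j=Y_{j-1}-Y_j<0$, and
\eqref{path} follows from \eqref{Vd}.
\end{proof}

\begin{lemma}\label{L:three}
Let $z\in\bbZ^m$ with $Z_0\le1$, and suppose that $|V_i(z)-V_j(z)|<2d_{ij}$ for
all $i\ne j$. Then $z_i\le2$ for every $i$.
\end{lemma}

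\begin{proof}
Suppose that $z_i=Z_{i-1}-Z_i\ge3$. The tail sums are integers, so
$Z_{i-1}\ge2$ or $Z_i\le-2$. Lemma~\ref{L:path} with $t=2$ yields $j\ne i$ with
$z_j\le-1$ and
\[
 V_i(z)-V_j(z)\ge3+1+2(d_{ij}-2)=2d_{ij},
\]
contrary to the assumption.
\end{proof}

So far we have used only that the weights are non-negative. Their values enter
in the next lemma, which excludes the Alabama paradox and also the gain of two
seats in one step.

\begin{lemma}\label{L:step}
Let $u\in\bbZ^m$ with $U_0=k$, and suppose that $y:=u-p$ satisfies
\eqref{flag2}. Then $u\in\{0,1\}^m$.
\end{lemma}

\begin{proof}
For $0\le l\le m$, define the integers
\[
 K_l:=\ceil{P_l}-1=P_l-\rho_l,\qquad a_l:=U_l-K_l .
\]
Since $P_0=U_0=k$ and $P_m=U_m=0$, we have $a_0=a_m=1$. Since $0<p_l<1$, we
have $K_{l-1}-K_l\in\{0,1\}$, and therefore
\begin{equation}\label{aa}
 u_l-1\le a_{l-1}-a_l\le u_l\qquad(1\le l\le m).
\end{equation}
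Further, $Y_l=a_l-\rho_l$, so \eqref{Q} gives $w_lY_l=w_la_l-(p_l-p_{l+1})$ for
$1\le l<m$. When this is inserted in \eqref{Vd}, the frequencies cancel:
\[
 V_i(y)-V_j(y)=u_i-u_j-\sum_{l=i}^{j-1}w_la_l\qquad(i<j).
\]
By \eqref{flag2}, the absolute value of this is less than
$2+\sum_{l=i}^{j-1}w_l$. Hence there is no pair $i<j$ of either of the
following types:
\begin{enumerate}
\item[$(+)$] $u_i-u_j\ge2$, and $a_l\le-1$ for $i\le l<j$;
\item[$(-)$] $u_i-u_j\le-2$, and $a_l\ge1$ for $i\le l<j$.
\end{enumerate}
Suppose that $u_i\notin\{0,1\}$ for some $i$. We find such a pair in each of
four cases.

\emph{Case 1: $u_i\le-1$ and $a_{i-1}\le-1$.}
Since $a_0=1$, there is a largest $j$ with $1\le j<i$ and $a_{j-1}\ge0$. Then
$a_l\le-1$ for $j\le l<i$, and $u_j\ge a_{j-1}-a_j\ge1$ by \eqref{aa}. The pair
$j<i$ has type $(+)$.

\emph{Case 2: $u_i\le-1$ and $a_{i-1}\ge0$.}
Since $P_{i-1}>0$, we have
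\[
 u_i+\dots+u_m=a_{i-1}+K_{i-1}\ge0 .
\]
Thus there is a smallest $j>i$ with $u_j\ge1$. By \eqref{aa},
$a_i\ge a_{i-1}-u_i\ge1$, and $a_l\ge a_{l-1}$ for $i<l<j$. The pair $i<j$ has
type $(-)$.

\emph{Case 3: $u_i\ge2$ and $a_i\le-1$.}
Since $a_m=1$, there is a smallest $j>i$ with $a_j\ge0$. Then $a_l\le-1$ for
$i\le l<j$, and $u_j\le a_{j-1}-a_j+1\le0$ by \eqref{aa}. The pair $i<j$ has
type $(+)$.

\emph{Case 4: $u_i\ge2$ and $a_i\ge0$.}
Now $U_i\ge K_i\ge P_i-1$, so
\[
 u_1+\dots+u_i=k-U_i\le p_1+\dots+p_i+1<i+1 .
\]
The left-hand side is thus at most $i$. Since $u_i\ge2$, there is a largest
$j<i$ with $u_j\le0$. By \eqref{aa}, $a_{i-1}\ge a_i+u_i-1\ge1$, and
$a_{l-1}\ge a_l$ for $j<l<i$. The pair $j<i$ has type $(-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) Let $y=x(n)$ or $y=-x(n)$. Then $Y_0=0$, and
$|V_i(y)-V_j(y)|\le d_{ij}/2$ for all $i\ne j$ by \eqref{flag}. Suppose that
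$y_i\ge1$. Then $Y_{i-1}\ge\frac12$ or $Y_i\le-\frac12$, and
Lemma~\ref{L:path} with $t=\frac12$ gives $j\ne i$ with
\[
 V_i(y)-V_j(y)>1+\tfrac12(d_{ij}-2)=\tfrac12d_{ij},
\]
a contradiction. Hence $|s_i(n)-np_i|<1$, which is (i).

(ii) The integer vector $u=s(n)-s(n-1)$ has sum $k$, and $u-p=x(n)-x(n-1)$.
Apply Lemmas \ref{L:flag} and \ref{L:step}.

(iii) The number of occurrences of $i$ in $A_{n+1},\dots,A_{n+r}$ is
$s_i(n+r)-s_i(n)$. We thus have to bound the coordinates of
\begin{equation}\label{z}
\begin{split}
 z&:=\bigl(s(n+r)-s(n)\bigr)-\bigl(s(n'+r)-s(n')\bigr)\\
  &\phantom:=\bigl(x(n+r)-x(n)\bigr)-\bigl(x(n'+r)-x(n')\bigr).
\end{split}
\end{equation}
This is an integer vector with sum $0$, and $|V_i(z)-V_j(z)|<2d_{ij}$ by
\eqref{flag2}. Lemma~\ref{L:three}, applied to $z$ and to $-z$, gives
$|z_i|\le2$.

For the last statement, discard the letters of frequency $0$. If one letter
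remains, take the constant word. Otherwise order the letters by decreasing
frequency and use the case $k=1$. The frequencies are correct by (i).
\end{proof}

\section{Proofs of corollaries}\label{S:pfC}

\begin{proof}[Proof of Corollary~\ref{C:BT}]
The upper bound is Theorem~\ref{T:main}. The lower bound is known
\cite{Hubert,DP}, and it also follows from Proposition~\ref{P:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:greedy}]
By Theorem~\ref{T:main}(ii), $s(n)$ is one of the vectors $s+e_i$. These
decrease lexicographically with $i$, so $\omega_n$ is the smallest $i$ that
minimizes
\[
 Q(s+e_i-np)=Q(s-np)-2nV_i(p)+2V_i(s)+Q(e_i).
\]
By \eqref{speed}, the first two terms on the right do not depend on $i$. Since
$Q(e_i)=1+\sum_{l<i}w_l$, the last two add up to twice \eqref{greedy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rational}]
Translation by $qp\in\bbZ^m$ carries the minimization problem for $n$ to the
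one for $n+q$, and it preserves the lexicographic order. Hence
$s(n+q)=s(n)+qp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:plus}]
Let $z_i:=|v|_i-|v'|_i$, so that $Z_0=|v|-|v'|\le1$. As in \eqref{z}, the
vector $z-Z_0\,p$ is the difference of two vectors that satisfy \eqref{flag2}.
By \eqref{speed}, adding a multiple of $p$ does not change $V_i-V_j$. Thus
Lemma~\ref{L:three} applies to $z$, and $z_i\le2$.

Suppose that \eqref{gaps} fails for the letter $i$. Let $v$ be the factor in
positions $\tau_b,\dots,\tau_{b+r+1}$, and $v'$ the (possibly empty) factor in
positions $\tau_a+1,\dots,\tau_{a+r}-1$. Then $|v|\le|v'|+1$, while $|v|_i=r+2$
and $|v'|_i=r-1$. This contradicts the first part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:group}]
We use the colouring construction of \cite{Hubert,DP}. By
Theorem~\ref{T:main} we may assume that $\alpha:=\sum_{i\in J}p_i$ lies in
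$(0,1)$. Mark position $n$ if $\floor{n\alpha}>\floor{(n-1)\alpha}$. Among any
$r$ consecutive positions, $\floor{r\alpha}$ or $\ceil{r\alpha}$ are marked.
Fill the marked positions, in order, with the word from Theorem~\ref{T:main}
for the frequencies $p_i/\alpha$, $i\in J$. Fill the others with the word for
the frequencies $p_i/(1-\alpha)$, $i\notin J$. (For a single letter, use the
constant word.)

The resulting word has frequencies $p$. Two of its factors of equal length
restrict, in each of the two constituent words, to factors whose lengths differ
by at most $1$. Hence it is $2$-balanced by Corollary~\ref{C:plus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:general}]
(i) A letter with $p_i=1$ is put in every $A_n$, and a letter with $p_i=0$ in
none. If $\kappa\notin\bbZ$, add a letter of frequency $\ceil\kappa-\kappa$.
Apply Theorem~\ref{T:main} to the letters with frequencies in $(0,1)$, if there
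are any, and then delete the added letter.

(ii) We first note that $\omega_n\le n$ in every word given by
Theorem~\ref{T:main}. Indeed, if $\omega_1,\dots,\omega_{n-1}\le n-1$, then
$s_i(n-1)=0$ for $i\ge n$. Thus \eqref{greedy} is non-decreasing in $i$ for
$i\ge n$, and its first minimum has $i\le n$.

We may assume that $p_1\ge p_2\ge\cdots$. For $m\ge2$, let $\omega^{(m)}$ be
the word for the frequencies $p_i/(p_1+\dots+p_m)$, $i\le m$. Since
$\omega^{(m)}_n\le n$, a subsequence of these words converges in every
position to a word $\omega$. Each prefix of $\omega$ is a prefix of
$\omega^{(m)}$ for arbitrarily large $m$. Hence $\omega$ is $2$-balanced, and
$\bigl||\omega_1\cdots\omega_n|_i-np_i\bigr|\le1$ for all $i$ and $n$.
\end{proof}

\section{Proofs of results on linearly independent frequencies}
\label{S:pfindep}

Let $L:=H\cap\bbZ^m$. The deviation vector $y(n)$ of a $k$-schedule lies in
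$H$, and its class modulo $L$ does not depend on the schedule.

\begin{lemma}\label{L:weyl}
The deviation vectors of a $k$-schedule are uniformly distributed modulo $L$,
that is, in the torus $H/L$.
\end{lemma}

\begin{proof}
Deleting the last coordinate identifies $H/L$ with $\bbR^{m-1}/\bbZ^{m-1}$, and
the class of $y(n)$ with that of $-n(p_1,\dots,p_{m-1})$. Since
$p_1+\dots+p_m$ is a non-zero integer, the numbers $1,p_1,\dots,p_{m-1}$ are
linearly independent over $\bbQ$. Under this condition the multiples of
$(p_1,\dots,p_{m-1})$ are uniformly distributed modulo $\bbZ^{m-1}$, by Weyl's
theorem \cite{Weyl}.
\end{proof}

We also need a standard observation.

\begin{lemma}\label{L:one}
Suppose that the letter $i$ has frequency $p_i$ in a schedule. For every
$r\ge1$, some $r$ consecutive steps contain at most $rp_i$ occurrences of $i$,
and some contain at least $rp_i$. If $i$ is $1$-balanced, then its deviations
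lie in a closed interval of length $1$.
\end{lemma}

\begin{proof}
Cut the schedule into blocks of length $r$. The numbers of occurrences in the
blocks take finitely many values, and their averages tend to $rp_i$. This
proves the first claim. If $i$ is $1$-balanced, it follows that the number of
occurrences in any $r$ consecutive steps is within $1$ of $rp_i$. Thus any two
deviations differ by at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $M_i:=\sup_ny_i(n)$, and suppose that $\sum_iM_i<m-1$. The set of
$c\in\bbR^m$ with $\sum_ic_i=1$ and $c_i<1-M_i$ for all $i$ is then non-empty
and relatively open. By Lemma~\ref{L:weyl}, there are $n$ and such a $c$ with
$y(n)\equiv e_1-c\pmod L$. Each $y_i(n)+c_i$ is an integer less than $1$, and
hence at most $0$. But these numbers have sum $1$, a contradiction. The same
argument applied to $-y(n)$ gives the second inequality in \eqref{lower}.

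For a $1$-balanced $k$-schedule with frequencies $p$, \eqref{lower} and
Lemma~\ref{L:one} give $2m-2\le m$, so $m\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dev}]
Let
\[
 D:=\bigl\{x\in H: |V_i(x)-V_j(x)|\le\tfrac12d_{ij}
 \text{ for all } i\ne j\bigr\}.
\]
Clearly $D=-D$, and $x(n)\in D$ by Lemma~\ref{L:flag}. The proof of
Theorem~\ref{T:main}(i) shows that $D\subset(-1,1)^m$, so $D$ is a convex
polytope. Every class modulo $L$ meets $D$, because a point that minimizes $Q$
in its class lies in $D$, as in the proof of Lemma~\ref{L:flag}.

Suppose that $x$ is an interior point of $D$ in $H$, that $x'\in D$, and that
$z:=x-x'\in L\setminus\{0\}$. Then $|V_i(z)-V_j(z)|<d_{ij}$ for all $i\ne j$.
Some $z_i\ge1$, and thus $Z_{i-1}\ge1$ or $Z_i\le-1$. Lemma~\ref{L:path} with
$t=1$ gives $j$ with $V_i(z)-V_j(z)\ge d_{ij}$, a contradiction. Hence $D$ is,
up to its boundary, a fundamental domain for $L$. By Lemma~\ref{L:weyl}, the
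sequence $x(n)$ is uniformly distributed in $D$. Its averages tend to the
centroid of $D$, which is $0$.

By Proposition~\ref{P:lower}, it remains to show that
$\sum_i\max_{x\in D}|x_i|\le m-1$. The argument is a version of Foster's
identity for electrical networks \cite{Foster}. Let
$V(x):=(V_1(x),\dots,V_m(x))$ and $\one:=(1,\dots,1)$. If $x\in H$ and $V(x)$
is a multiple of $\one$, then $Q(x)=\langle V(x),x\rangle=0$, so $x=0$. Thus
$V$ is injective on $H$ and $\bbR^m=V(H)\oplus\bbR\one$. We may therefore
define a matrix $\Lambda$ by
\[
 \Lambda\one=0,\qquad \Lambda V(x)=x\quad(x\in H).
\]
It is symmetric, since for $x,y\in H$ and real $a,b$,
\[
 \bigl\langle V(y)+b\one,\ \Lambda(V(x)+a\one)\bigr\rangle=B(y,x).
\]

We claim that $\mu_{ij}:=-\Lambda_{ij}\ge0$ for $i\ne j$. Let
$x:=\Lambda e_j\in H$. Then $V(x)-e_j$ is a multiple of $\one$, so
$V_i(x)=\min_hV_h(x)$. If $x_i=\Lambda_{ij}$ were positive, then
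Lemma~\ref{L:path} with $t=x_i/2$ would give $h$ with $V_i(x)>V_h(x)$. This
proves the claim.

Since $\Lambda\one=0$, the relation $x=\Lambda V(x)$ can be written
\begin{equation}\label{kirch}
 x_i=\sum_{j\ne i}\mu_{ij}\bigl(V_i(x)-V_j(x)\bigr)\qquad(x\in H).
\end{equation}
It follows that $|x_i|\le\frac12\sum_{j\ne i}\mu_{ij}d_{ij}$ on $D$, and hence
\[
 \sum_{i=1}^m\max_{x\in D}|x_i|\le\sum_{i<j}\mu_{ij}d_{ij}.
\]
On the other hand, \eqref{kirch} says that the identity map of $H$ is
\[
 x\mapsto\sum_{i<j}\mu_{ij}\,B(x,e_i-e_j)\,(e_i-e_j).
\]
Taking traces, we find $\sum_{i<j}\mu_{ij}d_{ij}=\dim H=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:letterwise}]
Sufficiency follows from Corollary~\ref{C:group}, with $J$ consisting of one
letter.

Conversely, suppose that two different letters $i$ and $j$ are $1$-balanced. By
Lemma~\ref{L:one} there are $b_i$ and $b_j$ such that the deviations satisfy
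$y_h(n)\in[b_h,b_h+1]$ for $h=i,j$ and all $n$. Since $m\ge3$,
Lemma~\ref{L:weyl} shows that the pairs $(y_i(n),y_j(n))$ are dense modulo
$\bbZ^2$. Choose $n$ such that, for both $h=i$ and $h=j$, the number $y_h(n)$
is congruent modulo $1$ to a point of $(b_h,b_h+p_h)$. Then $y_h(n)$ itself
lies in this interval. If $\omega_{n+1}\ne h$, we would get
$y_h(n+1)=y_h(n)-p_h<b_h$. So $\omega_{n+1}$ equals both $i$ and $j$, which is
impossible.
\end{proof}

\section{Further comments}

\subsection{Computing a single step}
The set $A_n$ can be found without computing $A_1,\dots,A_{n-1}$. By
Theorem~\ref{T:main}(i), it is enough to minimize over
$s_i=\floor{np_i}+\varepsilon_i$ with $\varepsilon\in\{0,1\}^m$. The tail sums
of $\varepsilon$ lie in $\{0,\dots,m\}$, and each term of $Q(s-np)$ depends on
at most two consecutive ones. This is a shortest path problem in a layered
graph with $O(m^2)$ arcs. Hence $s(n)$, $s(n-1)$ and $A_n$ are obtained with
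$O(m^2)$ arithmetic operations, whatever the value of $n$.

\subsection{Factors of different lengths}
Corollary~\ref{C:plus} cannot be extended to $|v|\le|v'|+2$, for any
construction. Let $p_1>1/2$ be irrational, and choose $r$ such that the
fractional part of $rp_1$ exceeds $2-2p_1$. By Lemma~\ref{L:one}, a word in
which the letter $1$ has frequency $p_1$ has factors $v'$ and $v$, of lengths
$r$ and $r+2$, with
\[
 |v'|_1\le\floor{rp_1},\qquad |v|_1\ge\ceil{(r+2)p_1}=\floor{rp_1}+3 .
\]

\subsection{The largest deviation}
By \eqref{sumdev}, the maximal deviations of the equal speed method have the
average $1-1/m$ when the frequencies are linearly independent. A single one
may, however, exceed the bound \eqref{tijdeman}. For $m=3$ and $w_1,w_2\ge2$,
the polytope $D$ contains $(-\frac25,\frac45,-\frac25)$, so
$\sup_n|x_2(n)|\ge\frac45>\frac34$ by Theorem~\ref{T:dev}. We do not know
whether, for every $m$ and $p$, some word is $2$-balanced and also satisfies
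\eqref{tijdeman}.

\end{document}
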